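# A short proof of the mass gap for U(N) lattice Yang–Mills in the 't Hooft regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nissim proved that U(N) lattice Yang–Mills theory has an infinite-volume limit and a mass gap for all β below a threshold independent of N. We give a short proof, valid for |β| < 1/(16(d−1)), with a decay rate independent of N. The known obstacle is that the Ricci curvature of U(N) vanishes in the central direction. We observe that each of the weights 1 ± Re(z det U), with |z| = 1, restores the missing curvature. The two weights add up to a constant, and z can be chosen so that neither changes the mean of a given function. This yields a one-link Poincaré inequality, and the theorem follows by summing a geometric series.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and $N\ge2$. A configuration assigns a *link* $U_e\in\mathrm U(N)$ to each positively oriented edge $e$ of $\mathbb Z^d$, and $U_{e^{-1}}=U_e^{-1}$. The space $\Omega$ of configurations is compact in the product topology. For a loop $\ell=e_1\cdots e_m$ of length $|\ell|=m$, put $U_\ell=U_{e_1}\cdots U_{e_m}$ and $W_\ell=N^{-1}\operatorname{Tr}U_\ell$. Each unit square, with one chosen orientation, is a *plaquette* $p$, and we write $s_p=\operatorname{Re}\operatorname{Tr}U_p$.

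Let $A_L$ be the set of edges in the box $[-L,L]^d$. The Yang–Mills measure in 't Hooft scaling is
$$
d\mu_L\ \propto\ \exp\Big(N\beta\sum_{p\subset[-L,L]^d}s_p\Big)\prod_{e\in A_L}dU_e ,
$$
where $dU_e$ is Haar measure. We extend $\mu_L$ to $\Omega$ arbitrarily.

For a finite edge set $A$ and $\eta\in\Omega$, define $\gamma_A^\eta$ in the same way, but sum over all plaquettes having an edge in $A$ and freeze the links outside $A$ at $\eta$. A *Gibbs measure* is a probability measure on $\Omega$ whose conditional law on each finite $A$, given the other links $\eta$, is $\gamma_A^\eta$.

We give $\mathrm U(N)$ the bi-invariant metric $|X|^2=\operatorname{Tr}XX^*$, $X\in\mathfrak u(N)$. Its geodesics are the curves $t\mapsto\exp(tX)U$. Let $\partial_e^X$ denote the derivative along this curve in the link $U_e$. For real $f$,
$$
|\nabla_ef|=\max_{|X|=1}\partial_e^Xf,\qquad |\nabla f|^2=\sum_e|\nabla_ef|^2 .
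$$

A *local* function $f$ depends only on the links in a finite set $\Lambda_f$. Let $\operatorname{dist}(e,e')$ be the $\ell^1$ distance between the midpoints of $e$ and $e'$. It is an integer, it is at least the graph distance between the two edges, and it equals $1$ for distinct edges of one plaquette.

### 1.2 Previous results

Osterwalder and Seiler [OS] proved a mass gap by cluster expansion, in a range of $\beta$ that shrinks as $N\to\infty$. Shen, Zhu and Zhu [SZZ] obtained ranges independent of $N$ for $\mathrm{SO}(N)$ and $\mathrm{SU}(N)$, using Langevin dynamics and the Bakry–Émery criterion. For $\mathrm{SU}(N)$ their range is $|\beta|<1/(16(d-1))$. Their proof needs positive Ricci curvature, so it does not apply to $\mathrm U(N)$.

Nissim [N] settled the $\mathrm U(N)$ case. His main theorem gives a threshold $\tilde\beta(d)>0$ such that, for $0<\beta<\tilde\beta(d)$ and all $N\ge2$, the measures $\mu_L$ converge weakly to a measure $\mu$, and
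$$
|\operatorname{Cov}_\mu(f,g)|\le C_1\big(\|f\|_\infty+|||f|||\big)\big(\|g\|_\infty+|||g|||\big)\,e^{-C_2\,d(\Lambda_f,\Lambda_g)} \tag{1}
$$
for smooth local $f,g$. Here $|||f|||=\sum_e\|\nabla_ef\|_\infty$, $d(\cdot,\cdot)$ is graph distance, $C_1=C_1(N,d,|\Lambda_f|,|\Lambda_g|)$ and $C_2=C_2(N,d)>0$. He also obtains large-$N$ factorization of Wilson loops.

The proof in [N] splits the field into a $\mathrm U(1)$ part and an $\mathrm{SU}(N)$ part. It uses a cluster expansion for the first part, a quasi-locality estimate for conditional expectations, and Langevin dynamics for the non-local effective action of the second part. The cases $N\le8\pi$ are taken from [OS], and the resulting threshold is at most $10^{-6d}$.

To my knowledge, this is the only existing proof. More recent work treats other regimes. For example, [Mi, §9] uses a one-link comparison argument for $\mathrm{SU}(2)$, and [S] treats anisotropic $\mathrm{SU}(N)$ models under an $N$-dependent smallness condition.

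### 1.3 The result, and what is new

**Theorem 1.** *Assume $b:=(d-1)|\beta|<1/16$, and put*
$$
K=\frac N2(1-16b),\qquad q=\frac{12b}{1-4b}<1 .
$$

**(a)** *The measures $\mu_L$ converge weakly to a measure $\mu$, which is the unique Gibbs measure.*

**(b)** *For smooth real local functions $f,g$, with the convention $0^0=1$,*
$$
|\operatorname{Cov}_\mu(f,g)|\le K^{-1}\,q^{\operatorname{dist}(\Lambda_f,\Lambda_g)}\,\|\nabla f\|_{L^2(\mu)}\|\nabla g\|_{L^2(\mu)} .
$$

**(c)** *For all loops $\ell,\ell_1,\dots,\ell_k$,*
$$
\mu\big(|W_\ell-\mu(W_\ell)|^2\big)\le\frac{2|\ell|^2}{NK},\qquad
\Big|\mu\Big(\prod_iW_{\ell_i}\Big)-\prod_i\mu(W_{\ell_i})\Big|\le\frac{2}{NK}\sum_{i<j}|\ell_i||\ell_j| .
$$

Since $\|\nabla f\|_{L^2(\mu)}\le|||f|||$, parts (a) and (b) contain Nissim's main theorem. For example, if $b\le1/28$ then $q\le1/2$ and $K\ge3N/14$. So (1) holds with
$$
\tilde\beta(d)=\frac1{28(d-1)},\qquad C_1=\frac5N,\qquad C_2=\log2 .
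$$
Part (c) contains his large-$N$ theorem, since both bounds are $O(N^{-2})$.

The main contribution is the proof. It uses no cluster expansion, no effective action and no stochastic differential equation, and it treats all $N$ at once. It also gives more than [N]: the range of $\beta$ is the one obtained for $\mathrm{SU}(N)$ in [SZZ], the decay rate does not depend on $N$, and the Gibbs measure is unique.

The new step is the one-link inequality of Section 2. Sections 3 and 4 use known methods, which we credit and write out in full.

## 2. A Poincaré inequality on U(N)

We need two classical facts.

**The Lichnerowicz–Bakry–Émery bound** ([BE]; for the version with boundary see [KM, Theorem 1.2(1)]). *Let $M$ be a compact connected oriented Riemannian manifold with smooth, totally geodesic boundary. Let $\sigma\propto e^{\Phi}\,d\mathrm{vol}$ be a probability measure, with $\Phi$ smooth. If $\operatorname{Ric}-\operatorname{Hess}\Phi\ge\kappa>0$, then for all smooth $f$,*
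$$
\operatorname{Var}_\sigma(f)\le\kappa^{-1}\sigma(|\nabla f|^2). \tag{2}
$$

We recall the proof. Let $\mathcal L=\Delta+\nabla\Phi\cdot\nabla$, and let $u$ be a Neumann eigenfunction of $-\mathcal L$ for the first positive eigenvalue $\lambda$. Bochner's formula gives $\frac12\mathcal L|\nabla u|^2\ge(\kappa-\lambda)|\nabla u|^2$. The normal derivative of $|\nabla u|^2$ vanishes, because that of $u$ does and the boundary is totally geodesic. So the left side has $\sigma$-integral zero, and $\lambda\ge\kappa$.

**The Ricci curvature of $\mathrm U(N)$.** For a bi-invariant metric, $\operatorname{Ric}(X,X)=\frac14\|\operatorname{ad}_X\|_{\mathrm{HS}}^2$. If $X$ has eigenvalues $ix_1,\dots,ix_N$, then $\operatorname{ad}_X$ has eigenvalues $i(x_j-x_k)$. Hence
$$
\operatorname{Ric}(X,X)=\frac14\sum_{j,k}(x_j-x_k)^2=\frac N2|X|^2-\frac12|\operatorname{Tr}X|^2 . \tag{3}
$$

The last term in (3) is the obstacle. The next lemma says that, for the Poincaré inequality, it can be ignored.

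**Lemma 2.** *Let $\kappa>0$, and let $V$ be a smooth real function on $\mathrm U(N)$ with $\operatorname{Hess}V\le N/2-\kappa$. Then the probability measure $\nu\propto e^V\,dU$ satisfies*
$$
\operatorname{Var}_\nu(f)\le\kappa^{-1}\nu(|\nabla f|^2)\qquad\text{for all smooth real } f .
$$

*Proof.* We may assume $\nu(f)=0$. Choose $z\in\mathbb C$ with $|z|=1$ such that $z\int f(U)\det U\,d\nu$ has real part zero, and put
$$
w(U)=1+\operatorname{Re}(z\det U).
$$
Then $\nu(fw)=0$.

Write $z\det U=e^{i\theta}$, so that $w=1+\cos\theta$. Along the geodesic $\exp(tX)U$, the angle $\theta$ moves with constant velocity $-i\operatorname{Tr}X$. Also
$$
\frac{d^2}{d\theta^2}\log(1+\cos\theta)=-\frac1{1+\cos\theta}\le-\frac12\qquad(|\theta|<\pi).
$$
Therefore $\operatorname{Hess}(\log w)(X,X)\le-\frac12|\operatorname{Tr}X|^2$ wherever $w>0$. By (3),
$$
\operatorname{Ric}-\operatorname{Hess}(V+\log w)\ge\kappa\qquad\text{on }\{w>0\}.
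$$

For $0<a<\pi$, let $M_a=\{|\theta|\le a\}\subset\{w>0\}$. Fix $\zeta$ with $\zeta^N=\bar z$. Then $M_a$ is the diffeomorphic image of $[-a,a]\times\mathrm{SU}(N)$ under $(\theta,Q)\mapsto\zeta e^{i\theta/N}Q$, so it is compact, connected and orientable. Its boundary consists of two cosets of $\mathrm{SU}(N)$, which are totally geodesic.

Apply (2) on $M_a$ with $\Phi=V+\log w$, and let $a\uparrow\pi$. By dominated convergence, (2) holds for the probability measure proportional to $w\,d\nu$. Since $\nu(fw)=0$, this says
$$
\nu(f^2w)\le\kappa^{-1}\nu(|\nabla f|^2w).
$$
The same argument applies with $-z$ in place of $z$, which replaces $w$ by $2-w$. Adding the two inequalities proves the lemma. ∎

The idea of splitting a measure into two pieces on which $f$ keeps mean zero is due to Payne and Weinberger [PW]. For Haar measure itself, a log-Sobolev inequality with constant of order $1/N$ is due to Meckes and Meckes [MM]. Perturbing their result by the bounded-density principle would not suffice here, since our potentials can have oscillation of order $N^2$.

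## 3. From one link to the lattice

Fix a finite set $A$ of $n\ge1$ edges, and freeze the links outside $A$ at arbitrary values. Let
$$
S=N\sum_p\beta_ps_p,\qquad d\gamma\propto e^S\prod_{e\in A}dU_e ,
$$
where the sum is over plaquettes having an edge in $A$, and the $\beta_p$ are any real numbers with $|\beta_p|\le|\beta|$.

**Proposition 3.** *If $b<1/16$, then for all smooth real $f,g$ on $\mathrm U(N)^A$,*
$$
|\operatorname{Cov}_\gamma(f,g)|\le K^{-1}q^{\operatorname{dist}(\Lambda_f,\Lambda_g)}\|\nabla f\|_{L^2(\gamma)}\|\nabla g\|_{L^2(\gamma)} .
$$

The proof is Dobrushin's method [D], in the form of Föllmer's covariance estimate [F], with $L^2$ norms of gradients in place of Lipschitz constants. For real spins, estimates of this form are known from the work of Helffer, Ledoux and Menz; see [L, Me]. The derivative bounds in Step 1 are those of [SZZ, Lemma 4.1].

*Proof.* Let $E_e$ and $\operatorname{Cov}_e$ denote expectation and covariance under $\gamma$, conditional on all links except $U_e$. Write $e\sim e'$ if $e$ and $e'$ are distinct edges of a common plaquette. That plaquette is then unique. Each edge lies in $2(d-1)$ plaquettes, and so has $6(d-1)$ neighbours.

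Put $\kappa=N(\frac12-2b)$, and define a matrix indexed by $A$:
$$
C_{ee'}=\frac{N|\beta|}{\kappa}\,\mathbf 1_{e\sim e'} .
$$
It is symmetric and has nonnegative entries. Its row sums are at most $6Nb/\kappa=q$, so its operator norm on $\ell^2(A)$ satisfies $\|C\|\le q$. Note that $\kappa(1-q)=K$. Finally, let $\delta(f)\in\mathbb R^A$ be the vector with entries $\delta_e(f)=\|\nabla_ef\|_{L^2(\gamma)}$. Its Euclidean norm is $|\delta(f)|=\|\nabla f\|_{L^2(\gamma)}$.

**Step 1: one link.** Let $e,e'$ be edges of $p$, equal or not. Each derivative inserts one matrix into the product $U_p$, so
$$
\partial_e^X\partial_{e'}^Ys_p=\pm\operatorname{Re}\operatorname{Tr}(XRYR')
$$
with $R,R'$ unitary. By Cauchy–Schwarz, its absolute value is at most $|X||Y|$. Hence, for $|X|=1$ and $e'\ne e$,
$$
|\partial_e^X\partial_e^XS|\le2Nb=\frac N2-\kappa,\qquad |\nabla_e\partial_{e'}^XS|\le\kappa\,C_{e'e}. \tag{4}
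$$
By the first bound, Lemma 2 applies to the conditional law of $U_e$. Together with Cauchy–Schwarz, it gives
$$
|\operatorname{Cov}_e(f,g)|\le\kappa^{-1}\big(E_e|\nabla_ef|^2\big)^{1/2}\big(E_e|\nabla_eg|^2\big)^{1/2}. \tag{5}
$$

**Step 2: averaging over a link.** For $e'\ne e$, differentiation under the integral sign gives
$$
\partial_{e'}^XE_ef=E_e\,\partial_{e'}^Xf+\operatorname{Cov}_e(f,\partial_{e'}^XS).
$$
Apply (5) and the second bound in (4), and maximize over $|X|=1$:
$$
|\nabla_{e'}E_ef|\le E_e|\nabla_{e'}f|+C_{e'e}\big(E_e|\nabla_ef|^2\big)^{1/2}.
$$
Taking $L^2(\gamma)$ norms gives $\delta_{e'}(E_ef)\le\delta_{e'}(f)+C_{e'e}\,\delta_e(f)$. Also $\delta_e(E_ef)=0$. So the operator $P=\frac1n\sum_{e\in A}E_e$ satisfies, entry by entry,
$$
\delta(Pf)\le T\delta(f),\qquad\text{where } T=\Big(1-\frac1n\Big)I+\frac1nC .
$$
The matrix $T$ has nonnegative entries, so $\delta(P^kf)\le T^k\delta(f)$ for all $k$. Moreover $\|T\|<1$, and
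$$
\frac1n\sum_{k\ge0}T^k=(I-C)^{-1}=\sum_{j\ge0}C^j .
$$

**Step 3: summing.** We have $\operatorname{Cov}_\gamma(f-E_ef,g)=\gamma(\operatorname{Cov}_e(f,g))$. Averaging over $e$ and using (5) and Cauchy–Schwarz,
$$
|\operatorname{Cov}_\gamma(f-Pf,g)|\le\frac1{n\kappa}\langle\delta(f),\delta(g)\rangle . \tag{6}
$$
By Step 2, $\|\nabla P^kf\|_{L^2(\gamma)}\to0$ as $k\to\infty$. A smooth positive density on a compact connected manifold satisfies a Poincaré inequality with some finite constant, whose value does not matter here. Hence $\operatorname{Cov}_\gamma(P^kf,g)\to0$. Apply (6) to $f,Pf,P^2f,\dots$ and add:
$$
|\operatorname{Cov}_\gamma(f,g)|\le\frac1{n\kappa}\sum_{k\ge0}\langle T^k\delta(f),\delta(g)\rangle=\frac1\kappa\sum_{j\ge0}\langle C^j\delta(f),\delta(g)\rangle .
$$

The vectors $\delta(f)$ and $\delta(g)$ are supported in $\Lambda_f$ and $\Lambda_g$, and $C$ connects only edges at distance $1$. So the terms with $j<r:=\operatorname{dist}(\Lambda_f,\Lambda_g)$ vanish. Every other term satisfies $\langle C^j\delta(f),\delta(g)\rangle\le q^j|\delta(f)||\delta(g)|$. Since $\kappa^{-1}\sum_{j\ge r}q^j=q^r/K$, the proposition follows. ∎

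## 4. Proof of Theorem 1

**(a)** We switch on the boundary plaquettes continuously, as in [N, §4]. Let $f$ be smooth with $\Lambda_f\subset A_{L_0}$, let $L>L_0$, and freeze the links outside $A_L$ at $\eta$. Put $B=N\beta\sum_ps_p$, summed over the plaquettes that have an edge in $A_L$ but are not contained in $[-L,L]^d$.

As a function on $\mathrm U(N)^{A_L}$, $B$ depends only on links in the surface of the box. Thus $\operatorname{dist}(\Lambda_f,\Lambda_B)\ge L-L_0$. Since $|\nabla_es_p|\le\sqrt N$, we also have $|\nabla B|\le cL^d$ with $c=c(N,d)$.

For $0\le t\le1$, consider the probability measures $\gamma_t\propto e^{tB}\mu_L$ on $\mathrm U(N)^{A_L}$. They run from $\gamma_0=\mu_L$ to $\gamma_1=\gamma_{A_L}^\eta$, and Proposition 3 applies to each of them. Since $\frac d{dt}\gamma_t(f)=\operatorname{Cov}_{\gamma_t}(f,B)$,
$$
\sup_\eta\big|\gamma_{A_L}^\eta(f)-\mu_L(f)\big|\le\varepsilon_L:=cK^{-1}\|\nabla f\|_\infty\,L^dq^{L-L_0}, \tag{7}
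$$
and $\varepsilon_L\to0$ as $L\to\infty$.

For $L'>L$, the conditional law of the links in $A_L$ under $\mu_{L'}$, given the other links $\eta$ in $A_{L'}$, is $\gamma_{A_L}^\eta$. Averaging over $\eta$ in (7) gives $|\mu_{L'}(f)-\mu_L(f)|\le\varepsilon_L$. So $\mu_L(f)$ converges. Smooth local functions are dense in $C(\Omega)$ by Stone–Weierstrass, and $\Omega$ is compact. Hence $\mu_L$ converges weakly to a probability measure $\mu$.

If $A$ is finite and $h$ is continuous and local, then $\eta\mapsto\gamma_A^\eta(h)$ is also continuous and local. The identity $\mu_L(h)=\int\gamma_A^\eta(h)\,\mu_L(d\eta)$, valid for large $L$, therefore passes to the limit. So $\mu$ is a Gibbs measure. If $\mu'$ is any Gibbs measure, averaging over $\eta$ in (7) gives $|\mu'(f)-\mu_L(f)|\le\varepsilon_L$. Hence $\mu'=\mu$.

**(b)** Apply Proposition 3 to $\mu_L$ and let $L\to\infty$. Every term converges, because $f$, $g$, $fg$, $|\nabla f|^2$ and $|\nabla g|^2$ are continuous on $\Omega$.

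**(c)** Let $F$ be a product of Wilson loop observables of total length $m$. Suppose the loops traverse the edge $e$ a total of $m_e$ times, in either direction. Since $|W_\ell|\le1$, and $|\operatorname{Tr}(XR)|\le\sqrt N|X|$ for unitary $R$, we have $|\partial_e^XF|\le m_e|X|/\sqrt N$. Also $\sum_em_e^2\le m^2$. Applying (b) to the variances of $\operatorname{Re}F$ and $\operatorname{Im}F$ gives
$$
\mu\big(|F-\mu(F)|^2\big)\le\frac{2m^2}{NK}.
$$
Taking $F=W_\ell$ proves the first claim. Taking $F=W_{\ell_2}\cdots W_{\ell_k}$ and using Cauchy–Schwarz,
$$
\big|\mu(W_{\ell_1}F)-\mu(W_{\ell_1})\mu(F)\big|\le\frac2{NK}\,|\ell_1|\sum_{j\ge2}|\ell_j| .
$$
Since $|\mu(W_{\ell_1})|\le1$, the second claim follows by induction on $k$. ∎
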